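\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ME}{\textsc{Min-Element}}
\newcommand{\one}{\mathbf{1}}

\title{Probing for a Minimum: Matching the Adaptive Optimum\\ with a Constant Factor More Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adaptive minimum-element problem, we probe independent random variables one at a time, within a budget $B$, so as to minimize the expectation of the smallest value seen. Goel, Guha and Munagala left open the problem of finding good adaptive policies. The best previous result, by Wang, Gupta and Williams, is a $4$-approximation that spends $O(\log\log m)\cdot B$ when the values lie in $\{0,\dots,m\}$. We remove both the factor $4$ and the dependence on $m$. We give a deterministic polynomial-time policy that always spends $O(B)$ and whose expected minimum is at most that of the optimal adaptive policy with budget $B$. We also show that extra budget is necessary: without it, the problem on $n$ variables is NP-hard to approximate within $2^{n^d}$ for every constant $d$, even with unit costs. Our analysis compares tail probabilities with those of the optimal policy through a fixed threshold problem, and uses stochastic dominance to separate cheap variables from expensive ones.
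\end{abstract}

\section{Introduction}

Suppose that a buyer needs one component and has $n$ possible suppliers. The price $X_i$ of supplier $i$ follows a known distribution, and obtaining a firm quote takes effort $c_i$. The buyer can spend a total effort of $B$, and will then accept the lowest quote obtained. Which supplier should be approached next? The answer depends on the quotes so far: after a bad quote the buyer needs a safe option, whereas after a good quote only a long shot can help. The goal is a policy that minimizes the expected price.

This is the minimum-element problem of Goel, Guha and Munagala~\cite{GGM10}. They gave a bicriteria algorithm for the non-adaptive version and left the adaptive version open. Wang, Gupta and Williams~\cite{WGW22} partially resolved it, with a policy that loses a factor $4$ in the objective and a factor $O(\log\log m)$ in the budget for values in $\{0,\dots,m\}$. In this paper, we show that a constant factor in the budget is enough, with no loss in the objective, and that without extra budget the problem is inapproximable.

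Our starting point is the work of Al-Thani and Nagarajan~\cite{AN25} on a different problem, that of certifying an approximate minimum at the least expected cost. They bound the success probability of an adaptive policy by that of a fixed set aimed at one threshold. They then match this bound by combining two greedy rules, and carry the comparison further using stochastic dominance. We adapt these steps to a hard budget, where all thresholds compete for the same probes.

\subsection{Problem Definition}

An instance of \ME{} has a set $N=[n]$ of items, a budget $B$ and a fallback value $R$. Item $i$ has a cost $c_i\ge0$ and a random value $X_i$. The values are independent, have explicitly given finite distributions, and may be negative. All input numbers are rationals written in binary. For $S\subseteq N$ let
\[
c(S)=\sum_{i\in S}c_i \qquad\text{and}\qquad M(S)=\min\Big\{R,\ \min_{i\in S}X_i\Big\}.
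\]
The setting of \cite{WGW22} corresponds to $X_i\in\{0,\dots,m\}$ and $R=m$.

\paragraph{Policies.} Probing item $i$ costs $c_i$ and reveals $X_i$. An \emph{adaptive policy} $\pi$ uses the values seen so far either to choose its next probe or to stop. We write $M_\pi=M(S)$, where $S$ is the random set that $\pi$ probes. The policy \emph{has budget $b$} if $c(S)\le b$ for every realization. We let $\OPT$ be the least value of $\E[M_\pi]$ over policies with budget $B$, and we let $\sigma$ be a deterministic policy attaining it. (A randomized policy is a mixture of deterministic ones, so it does no better.) A policy runs in polynomial time if each of its decisions takes time polynomial in the input length.

\subsection{Results}

Our main result is the following.

\begin{thm}\label{thm:main}
There is a deterministic polynomial-time policy $\pi$ for \ME{} that has budget $600B$ and satisfies $\E[M_\pi]\le\OPT$.
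\end{thm}

To our knowledge, no constant approximation ratio was previously known with budget $O(B)$, even for unit costs. Since the values are arbitrary, the theorem also applies to any monotone loss function of the minimum and, by negation, to maximization.

The analysis in \cite{WGW22} uses a lower bound that lets the optimum pick a different policy for each threshold. Being within a constant factor of that bound requires budget $\Omega(\log\log\log m)\cdot B$ (Appendix~\ref{app:bad}), so we need a closer comparison with $\sigma$. We first treat instances with only $q$ distinct values (\S\ref{sec:few}). There, two greedy rules match the threshold bound for the cheap items, up to a constant factor, at all thresholds at once. The expensive items can be reduced to a small set, on which we compute an optimal policy.

We then turn to general instances, of length $L$ (\S\ref{sec:gen}). Below a certain threshold the objective is nearly linear, and a greedy policy suffices. The remaining thresholds fall into $O(\log L)$ \emph{bands}, each of which is served by a single set of cost $O(B)$. We find the right band by three rounds of $q$-ary search with $q=O((\log L)^{1/3})$. This $q$ is small enough for the algorithm of \S\ref{sec:few} to run in polynomial time.

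Our second result shows that the budget has to be relaxed (\S\ref{sec:hard}).

\begin{thm}\label{thm:hard}
Fix any integer $d\ge1$, and consider instances with unit costs and nonnegative integer values. It is NP-hard to approximate $\OPT$ within a factor $2^{n^d}$. Moreover, unless $\mathrm{P}=\mathrm{NP}$, no deterministic polynomial-time policy with budget $B$ achieves this ratio.
\end{thm}

We have not optimized the constant $600$. We leave open whether it can be reduced to $1+\epsilon$.

\subsection{Related Work}

For non-adaptive \ME{}, where the probed set is fixed in advance, \cite{GGM10} gave a $(1+\epsilon)$-approximation with budget $O(\log\log m)\cdot B$ for fixed $\epsilon$. They also proved hardness of approximation when the budget is respected. Neither result carries over to the adaptive problem, as the ratio between the two optima is unbounded~\cite{WGW22}.

The closest work to ours is \cite{WGW22}. Their policy performs a binary search over thresholds that are powers of two, and solves a knapsack problem greedily at each step. Our search over bands builds on this idea. They also study matroid constraints and objectives such as the sum of the $k$ smallest values, which we do not consider.

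For the maximization version, a $(1-1/e)$-approximation under a cardinality constraint follows from \cite{AsN16}, and approximation schemes appear in \cite{FLX18,SS21}. Their error is a fraction of the expected maximum, so they give no multiplicative guarantee for the minimum, which can be dominated by exponentially rare events. Our grouping of expensive items into types is similar in spirit to the signatures and types of \cite{FLX18,SS21}.

If the probing cost is added to the objective instead of being constrained, the problem can be solved exactly~\cite{Sin18}. In \cite{AN25} the expected probing cost is itself the objective. This allows spending a doubling amount on each new threshold, which a hard budget rules out.

\subsection{Preliminaries}

All logarithms are to base $2$, and $x^+=\max\{x,0\}$.

\paragraph{Changing the values.} Let $\phi$ be nondecreasing. The instance with values $\phi(X_i)$ and fallback $\phi(R)$ has optimum at most $\E[\phi(M_\sigma)]$. Indeed, a randomized policy can imitate $\sigma$ by sampling $X_i$ conditionally on the observed $\phi(X_i)$.

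\paragraph{Running several policies.} We often run several policies on the same realization. Each starts from scratch and ignores what the others have seen. If it asks for an item that was already probed, it is given the recorded value. The total cost is at most the sum of the budgets, and the overall minimum is at most each individual minimum.

\paragraph{Normalization.} An instance is \emph{normalized} if $B=1$ and every item has $0<c_i\le1$, $X_i\le R$ and $\Pr[X_i=R]>0$. We reduce to this case as follows. Items of cost zero are probed first and absorbed into $R$; we may assume that $\sigma$ does the same. Items of cost above $B$ are deleted, and the costs are scaled. Next, let $r$ be the smallest right endpoint of the support of any item. If $r<R$, we probe an item attaining $r$, which guarantees a value of at most $r$, and we lower $R$ to $r$. Finally we replace each $X_i$ by $\min\{X_i,R\}$. This costs at most $1$ and does not increase the optimum.

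In \S\ref{sec:few} and \S\ref{sec:gen} all instances are normalized, and $L$ denotes the encoding length. We let $V$ be the set of possible values, including $R$. For $y\in V$ with $y>\min V$, we let $y^-$ be its predecessor in $V$.

\paragraph{Fixed threshold problem.} For $t<R$ define the \emph{weights}
\[
w_i(t)=-\log\Pr[X_i>t],\qquad w(S,t)=\sum_{i\in S}w_i(t),\qquad W(t)=\max_{S:\,c(S)\le1}w(S,t).
\]
Then $\Pr[M(S)>t]=2^{-w(S,t)}$ and $0\le w_i(t)\le L$. The weights are nondecreasing in $t$. They vanish below $\min V$ and are constant on each interval $[y^-,y)$. For a single threshold, adaptivity does not help \cite{AN25,WGW22}; Appendix~\ref{app:fixed} contains a short proof.

\begin{prop}\label{prop:fixed}
Every policy $\pi$ with budget $1$ satisfies $\Pr[M_\pi>t]\ge2^{-W(t)}$ for all $t<R$.
\end{prop}

\paragraph{Greedy sets.} To keep all computations rational, we round the weights. With $p=\Pr[X_i\le t]$, let $u_i(t)=p$ if $p<1/2$, and $u_i(t)=\lfloor w_i(t)\rfloor$ otherwise. Then $u_i$ is nondecreasing and
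\[
\Pr[X_i\le t]\ \le\ u_i(t)\ \le\ w_i(t)\ \le\ 2u_i(t).
\]

\begin{defn}\label{def:greedy}
Let $1\le\Gamma\le c(N)$ and $t<R$. Sort the items by nonincreasing ratio $u_i(t)/c_i$, breaking ties by index. The \emph{greedy set} $K(t)$ is the shortest prefix of cost at least $\Gamma$, and $\lambda(t)$ is the ratio of its last item.
\end{defn}

We have $\Gamma\le c(K(t))<\Gamma+1$ and $\lambda(t)\le nL/\Gamma\le L^2$. The function $\lambda$ is nondecreasing, because $\lambda(t)$ is the largest $x$ for which the items of ratio at least $x$ have total cost at least $\Gamma$. Moreover,
\begin{align}
i\in K(t),\ t'\ge t &\quad\Longrightarrow\quad w_i(t')\ge\lambda(t)\,c_i, \label{eq:in}\\
i\notin K(t),\ t'\le t &\quad\Longrightarrow\quad u_i(t')\le\lambda(t)\,c_i. \label{eq:out}
\end{align}

\paragraph{Comparing tails.} We use an approximate form of stochastic dominance.

\begin{prop}\label{prop:tail}
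Let $Y,Z$ have finite supports, let $\kappa\ge1$, and suppose that $\Pr[Y>t]\le\kappa\Pr[Z>t]$ for all $t$. Then $\E[g(Y)]\le\kappa\,\E[g(Z)]$ for every nonnegative nondecreasing function $g$.
\end{prop}

This holds because, on the union of the two supports, $g$ is a nonnegative combination of the constant $1$ and indicators $\one[x>t]$.

\section{Algorithm for Few Values}\label{sec:few}

In this section the values are nonnegative and $|V|\le q$, where $q\ge2$. Call item $i$ \emph{cheap} if $c_i\le1/q$, and \emph{expensive} otherwise. Let $N_0$ and $N_1$ be the sets of cheap and expensive items.

The two kinds of items are tractable for different reasons. The current minimum can drop at most $q-1$ times, so cheap probes that cause a drop cost at most $1$ in total. On the other hand, $\sigma$ probes fewer than $q$ expensive items. The difficulty is that $\sigma$ may interleave the two kinds and use each to guide the other. We show that it is nevertheless safe to deal with the cheap items first.

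Let $W_0(t)=\max\{w(S,t): S\subseteq N_0,\ c(S)\le1\}$. Let $Y^*$ be a $V$-valued random variable with $\Pr[Y^*>t]=2^{-W_0(t)}$ for all $t<R$. It describes an imaginary policy on $N_0$ that is optimal for every threshold simultaneously. Also, let $g(y)$ be the optimum of the instance with items $N_1$, budget $1$ and fallback $y$. The function $g$ is nonnegative and nondecreasing on $V$. We need three lemmas.

\begin{lem}\label{lem:split}
$\E[g(Y^*)]\le\OPT$.
\end{lem}

\begin{lem}\label{lem:cheap}
There is a polynomial-time policy on $N_0$ with budget $46$ whose minimum $Y$ satisfies $\Pr[Y>t]\le5\Pr[Y^*>t]$ for all $t$.
\end{lem}

\begin{lem}\label{lem:exp}
Given $y\in V$, we can compute in time $\mathrm{poly}(L)\cdot(\log qL)^{O(q^2)}$ a policy on $N_1$ with budget $8$ whose expected minimum, with fallback $y$, is at most $4g(y)$.
\end{lem}

These are proved in the following subsections. Together they give the result of this section.

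\begin{thm}\label{thm:few}
For nonnegative values with $|V|\le q$, there is a policy with budget $54$ and expected minimum at most $20\cdot\OPT$ that runs in time $\mathrm{poly}(L)\cdot(\log qL)^{O(q^2)}$.
\end{thm}
\begin{proof}
Run the policy of Lemma~\ref{lem:cheap}, and then that of Lemma~\ref{lem:exp} with fallback $Y$. The expensive items are independent of $Y$. By Proposition~\ref{prop:tail} and Lemma~\ref{lem:split}, the expected minimum is at most $4\E[g(Y)]\le20\E[g(Y^*)]\le20\cdot\OPT$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}

Let $\opt(A,b,y)$ be the optimum with item set $A$, budget $b$ and fallback $y\in V$. It is nondecreasing in $y$ and nonincreasing in $b$. Define
\[
W_{A,b}(t)=\max\{w(S,t): S\subseteq A\cap N_0,\ c(S)\le b\}.
\]
Let $Y_{A,b}$ be a $V$-valued random variable, independent of the items, with $\Pr[Y_{A,b}>t]=2^{-W_{A,b}(t)}$ for $t<R$. We prove by induction on $|A|$ that
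\begin{equation}\label{eq:split}
\opt(A,b,y)\ \ge\ \E\big[\opt(A\cap N_1,\ b,\ \min\{y,Y_{A,b}\})\big].
\end{equation}
The lemma is the case $(A,b,y)=(N,1,R)$.

If an optimal policy for $(A,b,y)$ stops at once, the left side equals $y$ and \eqref{eq:split} is clear. Otherwise, let $i$ be its first probe. Put $A'=A\setminus\{i\}$, $b'=b-c_i$ and $Y'=Y_{A',b'}$. By induction,
\begin{equation}\label{eq:split2}
\opt(A,b,y)=\E\big[\opt(A',b',\min\{y,X_i\})\big]\ \ge\ \E\big[\opt(A'\cap N_1,\ b',\ \min\{y,X_i,Y'\})\big].
\end{equation}
There are two cases.
\begin{itemize}
\item Item $i$ is cheap. Then $A'\cap N_1=A\cap N_1$ and $W_{A,b}\ge w_i+W_{A',b'}$. So the tail of $Y_{A,b}$ is at most that of $\min\{X_i,Y'\}$. By Proposition~\ref{prop:tail}, replacing $\min\{X_i,Y'\}$ by $Y_{A,b}$ does not increase the right side of \eqref{eq:split2}. Neither does replacing $b'$ by $b$. This gives \eqref{eq:split}.
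\item Item $i$ is expensive. Then $W_{A,b}\ge W_{A',b'}$, so replacing $Y'$ by $Y_{A,b}$ does not increase the right side of \eqref{eq:split2}. The resulting expression is the value of a policy on $A\cap N_1$ with budget $b$ and fallback $\min\{y,Y_{A,b}\}$, namely one that probes $i$ first and continues optimally. Again \eqref{eq:split} follows. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:cheap}}

If $c(N_0)<22$ we probe all of $N_0$, and the lemma is immediate. Otherwise, define $K(t)$ and $\lambda(t)$ by Definition~\ref{def:greedy} for the item set $N_0$ and $\Gamma=22$. For $j\ge0$, let $\tau_j$ be the smallest $t\in V\setminus\{R\}$ with $\lambda(t)\ge4^j$, or $R$ if there is none. The \emph{level} of a value $y$ is the largest $j$ with $\tau_j<y$, or $-1$ if there is none.

Algorithm~\ref{alg:cheap} combines two greedy rules. The first tries to lower the level. The second collects the items of high ratio that the first rule may have passed over. Each rule spends at most $23$.

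\begin{algorithm}[h]
\caption{Two Greedy Rules for Cheap Items}\label{alg:cheap}
\begin{algorithmic}[1]
\State $y\gets R$.
\While{the level $h$ of $y$ is at least $0$ and the cost so far is less than $22$}
\State Probe the first unprobed item $i$ of $K(\tau_h)$, and set $y\gets\min\{y,X_i\}$.
\EndWhile
\If{$y>\min V$} probe all remaining items of $K(y^-)$.
\EndIf
\end{algorithmic}
\end{algorithm}

The loop always finds an unprobed item because $c(K(\tau_h))\ge22$. The level never increases. Below, $y$ denotes the minimum at the end of the loop and $Y$ denotes the final minimum.

It suffices to consider $t\in V\setminus\{R\}$. Fix such a $t$ and a set $S\subseteq N_0$ with $c(S)\le1$ and $w(S,t)=W_0(t)$. For $j\ge-1$ let $S_j=\{i\in S: u_i(t)\ge4^{j+1}c_i\}$, and define the events
\[
\mathcal{L}_j:\ \text{the loop ends at level } j,\qquad\qquad \mathcal{A}_j:\ X_i>t\text{ for all } i\in S_j .
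\]

\paragraph{The second rule.} Suppose that $\mathcal{L}_j$ occurs and $Y>t$. Then $t\le y^-<\tau_{j+1}$, so $\lambda(y^-)<4^{j+1}$. By \eqref{eq:out} we have $S_j\subseteq K(y^-)$. Hence all of $S_j$ is probed, and $\mathcal{A}_j$ occurs. Also, $w(S\setminus S_j,t)\le2\cdot4^{j+1}c(S)\le8\cdot4^j$. Therefore
\begin{equation}\label{eq:second}
\Pr[Y>t]\ \le\ \sum_{j\ge-1}\Pr[\mathcal{A}_j]\Pr[\mathcal{L}_j\mid\mathcal{A}_j]\ \le\ 2^{-W_0(t)}\sum_{j\ge-1}2^{8\cdot4^j}\Pr[\mathcal{L}_j\mid\mathcal{A}_j].
\end{equation}

\paragraph{The first rule.} Fix $j\ge0$ and condition on $\mathcal{A}_j$. The items remain independent, and those outside $S$ keep their distributions. Call a probe of item $i$, made by the loop at level $h$, a \emph{miss} if $i\notin S$ and $X_i>\tau_h$. We claim that for all $h\ge0$ and $x>0$,
\begin{equation}\label{eq:miss}
\Pr[\text{the misses at level $h$ have total cost at least } x\mid\mathcal{A}_j]\ \le\ 2^{-4^hx}.
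\end{equation}
Consider a process that starts at $1$ and is multiplied by $2^{4^hc_i}\one[X_i>\tau_h]$ whenever the loop probes an item $i\notin S$ at level $h$. By \eqref{eq:in}, such an item has $w_i(\tau_h)\ge4^hc_i$. So the process is a nonnegative supermartingale. An outcome $X_i\le\tau_h$ takes the level below $h$ for good, so all misses at level $h$ come before it. Thus, on the event in \eqref{eq:miss}, the process reaches a value of at least $2^{4^hx}$. The maximal inequality now gives \eqref{eq:miss}.

If $\mathcal{L}_j$ occurs, the loop has spent at least $22$, all of it at levels $h\ge j$. A probe that is not a miss either belongs to $S$ or strictly lowers the current minimum. Probes of the first kind cost at most $1$ in total. There are fewer than $q$ probes of the second kind, so they also cost at most $1$. Hence the misses cost at least $20=\sum_{h\ge j}10\cdot2^{j-h}$, and for some $h\ge j$ the misses at level $h$ cost at least $10\cdot2^{j-h}$. By \eqref{eq:miss},
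\[
\Pr[\mathcal{L}_j\mid\mathcal{A}_j]\ \le\ \sum_{h\ge j}2^{-10\cdot4^j\cdot2^{h-j}}\ \le\ 2\cdot2^{-10\cdot4^j}.
\]

\paragraph{Combining the two.} In the last sum of \eqref{eq:second}, the term $j=-1$ is at most $4$. The other terms add up to at most $\sum_{j\ge0}2\cdot2^{-2\cdot4^j}<1$. So $\Pr[Y>t]\le5\cdot2^{-W_0(t)}$. \qed

\subsection{Proof of Lemma~\ref{lem:exp}}

The \emph{type} of an expensive item $i$ consists of $\lfloor\log c_i\rfloor$ and one entry for each $t\in V\setminus\{R\}$. This entry is $\lfloor\log u_i(t)\rfloor$ if $u_i(t)\ge1/q$, and a blank otherwise. There are at most $(\log(qL)+3)^q$ types. A type is \emph{common} if it has at least $4q$ items, and \emph{rare} otherwise.

Let $N'$ contain all items of rare types and exactly $4q$ items of each common type. We compute an optimal policy on $N'$ with budget $8$ by dynamic programming, using the exact distributions. A state consists of the current minimum and the set of probed items, and this set has fewer than $8q$ elements. So there are at most $q(|N'|+1)^{8q}=(\log qL)^{O(q^2)}$ states.

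It remains to bound the value of this policy. Let $F(A,y)$ be the optimal expected minimum in the instance on $N_1$ with budget $1$, given that $A$ has been probed and the current minimum is $y$. Define $F'(A',y)$ in the same way for $N'$ with budget $8$. Every $A\subseteq N_1$ with $c(A)\le1$ has $|A|<q$. Call $A'\subseteq N'$ a \emph{copy} of $A$ if it has the same items as $A$ in each rare type, and four times as many items as $A$ in each common type. Then $c(A')\le8c(A)$. We show by downward induction on $|A|$ that every copy $A'$ of $A$ satisfies
\begin{equation}\label{eq:copy}
F'(A',y)\ \le\ 4^{(q-|A|)/q}\,F(A,y)\qquad\text{for all } y\in V.
\end{equation}
The lemma is the case $A=A'=\emptyset$.

If stopping is optimal at $(A,y)$, then $F'(A',y)\le y=F(A,y)$. Otherwise let $i$ be an optimal next probe. If the type of $i$ is rare, let $D=\{i\}$. If it is common, let $D$ consist of four items of that type from $N'\setminus A'$; these exist because $4(|A|+1)\le4q$. In both cases $A'\cup D$ is a copy of $A\cup\{i\}$.

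We claim that $w(D,t)\ge w_i(t)-2/q$ for all $t\in V\setminus\{R\}$. This is clear if $D=\{i\}$. It also holds if $u_i(t)<1/q$, since then $w_i(t)<2/q$. In the remaining case, each of the four items $k\in D$ has $w_k(t)\ge u_k(t)\ge u_i(t)/2\ge w_i(t)/4$.

Thus $\Pr[M(D)>t]\le4^{1/q}\Pr[X_i>t]$ for all $t$. Using the induction hypothesis and then Proposition~\ref{prop:tail},
\begin{align*}
F'(A',y)&\le\E\big[F'(A'\cup D,\ \min\{y,M(D)\})\big]\\
&\le4^{(q-|A|-1)/q}\;\E\big[F(A\cup\{i\},\ \min\{y,M(D)\})\big]\\
&\le4^{(q-|A|)/q}\;\E\big[F(A\cup\{i\},\ \min\{y,X_i\})\big]\ =\ 4^{(q-|A|)/q}F(A,y).
\end{align*}
This proves \eqref{eq:copy}. \qed

\section{Algorithm for General Values}\label{sec:gen}

We now allow any number of values. If $c(N)<105$ we probe every item. Otherwise, throughout this section, $K(t)$ and $\lambda(t)$ are given by Definition~\ref{def:greedy} for the item set $N$ and $\Gamma=105$.

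Let $\theta$ be the smallest $t\in V\setminus\{R\}$ with $\lambda(t)\ge1/10$, or $R$ if there is none. Theorem~\ref{thm:main} is unaffected by shifting all values, so we assume that $\theta=0$. We write $x=\min\{x,0\}+x^+$ and use a separate policy for each of the two parts.

\begin{lem}\label{lem:low}
There is a polynomial-time policy $\pi_1$ with budget $110$ such that $\E[\min\{M_{\pi_1},0\}]\le\E[\min\{M_\sigma,0\}]$.
\end{lem}

\begin{lem}\label{lem:high}
There is a polynomial-time policy $\pi_2$ with budget $480$ such that $\E[M_{\pi_2}^+]\le\E[M_\sigma^+]$.
\end{lem}

Before proving these lemmas, we deduce the main result from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ run both $\pi_1$ and $\pi_2$. Including normalization, its cost is at most $1+110+480\le600$. Moreover,
\[
M_\pi=\min\{M_\pi,0\}+M_\pi^+\le\min\{M_{\pi_1},0\}+M_{\pi_2}^+ .
\]
Taking expectations gives $\E[M_\pi]\le\E[M_\sigma]=\OPT$.
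\end{proof}

\subsection{Proof of Lemma~\ref{lem:low}}

If $V$ has no negative value, there is nothing to do. Otherwise let $t_0$ be its largest negative value, so that $\lambda(t_0)<1/10$. The policy first probes $K(t_0)$, at cost less than $106$. We condition on these outcomes and put $y=\min\{M(K(t_0)),0\}$.

For each remaining item $i$ define its \emph{gain} $G_i=(y-X_i)^+$. By \eqref{eq:out},
\begin{equation}\label{eq:rare}
\Pr[G_i>0]\le\Pr[X_i\le t_0]\le c_i/10 .
\end{equation}
If the remaining items cost less than $3$ in total, the policy probes them all and we are done. Otherwise it sorts them by nonincreasing $\E[G_i]/c_i$ and probes the shortest prefix $D$ of cost at least $3$. Then $c(D)<4$. Let $\rho$ be the ratio of the last item of $D$.

Let $f(A)=\max_{i\in A}G_i$, with $f(\emptyset)=0$. Let $S$ be the random set of items outside $K(t_0)$ that $\sigma$ probes. We have $\min\{M_{\pi_1},0\}=y-f(D)$ and $\min\{M_\sigma,0\}\ge y-f(S)$. So it suffices to show that
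\begin{equation}\label{eq:sandwich}
\E[f(S)]+\rho\ \le\ \E[f(S\cup D)]\ \le\ \E[f(D)]+\rho .
\end{equation}
All sums below range over items outside $K(t_0)$. The event $i\in S$ is independent of $X_i$, and $\sum_ic_i\Pr[i\in S]\le1$. Hence
\[
\E[f(S\cup D)]\le\E[f(D)]+\sum_{i\notin D}\Pr[i\in S]\,\E[G_i]\le\E[f(D)]+\rho,
\]
which is the second inequality in \eqref{eq:sandwich}.

In the same way, \eqref{eq:rare} gives $\Pr[f(S)>0]\le\sum_i\Pr[i\in S]\,c_i/10\le1/10$. Condition on any complete run of $\sigma$ with $f(S)=0$. The items of $D\setminus S$ remain independent with their original distributions, and $2\le c(D\setminus S)<4$. So the conditional expectation of $f(S\cup D)$ is at least
\[
\sum_{i\in D\setminus S}\E[G_i]\cdot\Pr\big[G_k=0\text{ for all other } k\in D\setminus S\big]\ \ge\ 2\rho\cdot\Big(1-\frac4{10}\Big).
\]
On all other runs, $f(S\cup D)\ge f(S)$. Therefore $\E[f(S\cup D)]-\E[f(S)]\ge0.9\cdot1.2\rho\ge\rho$, which is the first inequality in \eqref{eq:sandwich}. \qed

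\subsection{Proof of Lemma~\ref{lem:high}}

If $R=0$, there is nothing to do. So assume $R>0$; then $\lambda(t)\ge1/10$ on $[0,R)$.

We first look for one set that serves a whole range $[t_1,t_2]$ of thresholds. Neither greedy set works alone: $K(t_1)$ can omit an item whose weight becomes huge just above $t_1$, and the items of $K(t_2)$ can have weight zero below $t_2$. Their union works as long as $\lambda$ at most doubles on the range. The proof is an exchange between nearby thresholds, like the one in the unit-cost analysis of \cite{AN25}.

\begin{lem}\label{lem:band}
Let $0\le t_1\le t\le t_2<R$ and $\lambda(t_2)\le2\lambda(t_1)$. Then $K=K(t_1)\cup K(t_2)$ satisfies
\[
\Pr[M(K)>t]\le2^{-10}\Pr[M_\sigma>t].
\]
\end{lem}
\begin{proof}
Let $S$ attain $W(t)$. By \eqref{eq:in}, $w(K\setminus S,t)\ge\lambda(t_1)\,c(K(t_1)\setminus S)\ge104\lambda(t_1)$. By \eqref{eq:out}, $w(S\setminus K,t)\le2\lambda(t_2)\le4\lambda(t_1)$. Hence $w(K,t)\ge W(t)+100\lambda(t_1)\ge W(t)+10$. Now apply Proposition~\ref{prop:fixed}.
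\end{proof}

\paragraph{Bands.} Define $0=b_0<b_1<\dots<b_s=R$ as follows. Given $b_a<R$, let $b_{a+1}$ be the smallest $t\in V\setminus\{R\}$ with $\lambda(t)>2\lambda(b_a)$, or $R$ if there is none. Since $1/10\le\lambda\le L^2$ on $[0,R)$, we have $s=O(\log L)$. The intervals $J=[b_a,b_{a+1})$ are the \emph{bands}. For such a band let $K_J=K(b_a)\cup K(b_{a+1}^-)$. Tail probabilities are constant on $[b_{a+1}^-,b_{a+1})$, so Lemma~\ref{lem:band} implies that
\begin{equation}\label{eq:leaf}
\Pr[M(K_J)>t]\le\Pr[M_\sigma>t]\qquad\text{for all } t\in J .
\end{equation}

\paragraph{The search tree.} Let $q=\max\{2,\lceil s^{1/3}\rceil\}$. By grouping consecutive bands, we build a tree of intervals with root $[0,R)$ whose leaves are the bands, all at depth $3$. Each internal node is the disjoint union of its children, of which there are at most $q$. For a node $I$, let $\ell_I(x)$ be the length of $I\cap(-\infty,x)$. For $x\le R$, the sum of $\ell_I(x)$ over the nodes at any one depth equals $x^+$.

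Consider an internal node $I$ with children $[\alpha_0,\alpha_1),\dots,[\alpha_{p-1},\alpha_p)$. Let $j_I(x)$ be the largest $j\in\{1,\dots,p-1\}$ with $\alpha_j<x$, or $0$ if there is none. Define
\[
\phi_I(x)=\alpha_{j_I(x)}-\alpha_0 .
\]
This function is nondecreasing, takes at most $q$ values, and satisfies $0\le\phi_I\le\ell_I$. The instance with values $\phi_I(X_i)$ and fallback $\phi_I(R)$ is normalized. Let $\pi_I$ be the policy of Theorem~\ref{thm:few} for it. Let $M_I$ be the minimum of $R$ and the \emph{original} values of the items that $\pi_I$ probes. This is a function of the realization, defined whether or not we actually run $\pi_I$. By Theorem~\ref{thm:few},
\begin{equation}\label{eq:node}
\E[\phi_I(M_I)]\ \le\ 20\,\E[\phi_I(M_\sigma)]\ \le\ 20\,\E[\ell_I(M_\sigma)] .
\end{equation}

\begin{algorithm}[h]
\caption{Search over Bands (policy $\pi_2$)}\label{alg:high}
\begin{algorithmic}[1]
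\State $I\gets[0,R)$.
\While{$I$ is an internal node}
\State Run $\pi_I$, and move to the child $[\alpha_j,\alpha_{j+1})$ of $I$ with $j=j_I(M_I)$.
\EndWhile
\State Probe $K_J$ for the band $J$ reached. Let $Y$ be the minimum so far, including $R$.
\If{$Y>0$} probe $K(t)$, where $t$ is the integer power of two with $Y/256<t\le Y/128$.
\EndIf
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:high} spends at most $3\cdot54+2\cdot106+106=480$. It runs in polynomial time, because each rounded instance has length $\mathrm{poly}(L)$ and
\[
(\log qL)^{O(q^2)}=2^{O((\log L)^{2/3}\log\log L)}=L^{o(1)}.
\]
Write $H=\E[M_\sigma^+]$. It remains to show that $\E[M_{\pi_2}^+]\le H$.

\paragraph{Analysis of the search.} The current minimum is always at most the right endpoint of the current node. This is true at the root. In a later step, either $j<p-1$ and then $M_I\le\alpha_{j+1}$, or $j=p-1$ and the right endpoint does not change.

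Let $J=[b_a,b_{a+1})$ be the band reached. Then $Y\le\min\{b_{a+1},M(K_J)\}$, and so $Y^+\le b_a+\ell_J(M(K_J))$. The step from a node $I$ to its child raises the left endpoint by exactly $\phi_I(M_I)$. So $b_a$ is the sum of these quantities along the search path. All terms are nonnegative, and we may add those of the nodes that were not visited:
\[
Y^+\ \le\ \sum_{I\text{ internal}}\phi_I(M_I)\ +\sum_{J\text{ band}}\ell_J(M(K_J)).
\]
By \eqref{eq:leaf}, every band has $\E[\ell_J(M(K_J))]=\int_J\Pr[M(K_J)>t]\,dt\le\E[\ell_J(M_\sigma)]$. So the bands contribute at most $H$ in expectation. By \eqref{eq:node}, each of the three internal depths contributes at most $20H$. Hence $\E[Y^+]\le61H$.

\paragraph{Analysis of the last step.} Suppose $Y>0$, and let $t$ be the threshold chosen. If $M(K(t))\le t$, the final minimum is at most $Y/128$. Otherwise it is at most $Y<256t$. Let $\mathcal{P}$ be the set of integer powers of two in $(0,R)$. For every realization we then have
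\[
M_{\pi_2}^+\ \le\ \frac{Y^+}{128}+\sum_{t\in\mathcal{P}}256\,t\cdot\one[M(K(t))>t].
\]
Apply Lemma~\ref{lem:band} with $t_1=t=t_2$ to each term, and use $\sum_{t\in\mathcal{P}}t\cdot\one[x>t]\le2x^+$. This gives
\[
\E[M_{\pi_2}^+]\ \le\ \frac{61H}{128}+\frac{256}{2^{10}}\sum_{t\in\mathcal{P}}t\Pr[M_\sigma>t]\ \le\ \frac{61H}{128}+\frac H2\ \le\ H ,
\]
which completes the proof of Lemma~\ref{lem:high}. \qed

\section{Hardness without Extra Budget}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from independent set. Let $G$ be a graph with vertex set $U$ and edges $e_1,\dots,e_h$, where $h\ge1$, and let $2\le k\le|U|-2$. It is NP-hard to decide whether $G$ has an independent set of size $k$.

\paragraph{The instance.} There is one item for each vertex, and there are four more items $a,z_1,z_2,z_3$. All costs are $1$ and the budget is $k+3$. Set
\[
\Delta=4h+3,\qquad \beta=k\Delta+2h+1,\qquad A=(k+3)(\beta+\Delta),\qquad Z=2A+h+1 .
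\]
There are \emph{ranks} $1,\dots,h$ and a top rank $\top=h+1$. Item $i$ has a \emph{price} $x_i(j)$ at rank $j$, and rank $j$ has a \emph{target} $T_j$, as follows.
\[
\begin{array}{l|c|c}
 & 1\le j\le h & j=\top\\ \hline
x_v(j)\text{ for } v\in U & \beta+2j+\one[v\in e_j] & \beta+\Delta\\
x_a(j) & A+j & A+h\\
x_z(j)\text{ for } z\in\{z_1,z_2,z_3\} & 0 & Z\\ \hline
T_j & k(\beta+\Delta)+(A+j)+(\beta+2j+1) & 3Z
\end{array}
\]
Prices are nondecreasing in $j$, targets are increasing in $j$, and $T_h<Z$. Let $Q=(h+1)^{k+3}\,2^{n^d+1}$. For each rank $j$, item $i$ takes the value $Q^{T_j}$ with probability $Q^{-x_i(j)}/(h+1)$; we then say that it has rank $j$. With the remaining probability it takes the value $0$. The fallback is $R=Q^{T_\top}$. The instance has polynomial length.

Fix a deterministic policy $\pi$ with budget $k+3$. By a \emph{run} we mean a root-to-leaf path of its decision tree on which no value is $0$. Suppose that a run makes $r$ probes, that the prices of its outcomes sum to $P$, and that its lowest rank is $j$ (with $j=\top$ if $r=0$). Its contribution to $\E[M_\pi]$ is $(h+1)^{-r}Q^{T_j-P}$. Call the run \emph{good} if $P\ge T_j$, and \emph{bad} otherwise. The factors $(h+1)^{-r}$ sum to $1$ over all runs. Since prices and targets are integers,
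\begin{equation}\label{eq:gap}
\E[M_\pi]\le1\ \text{ if all runs are good},\qquad \E[M_\pi]\ge2^{n^d+1}\ \text{ if some run is bad}.
\end{equation}

\begin{lem}\label{lem:yes}
If $G$ has an independent set $I$ of size $k$, then some policy with budget $k+3$ has only good runs.
\end{lem}
\begin{proof}
The policy first probes $I$. It then makes three more probes, according to the following cases.
\begin{itemize}
\item Some item of $I$ has rank below $\top$. Probe $a$ and two more vertices. If $j\le h$ is the final lowest rank, then $P\ge(k+2)\beta+A+j\ge T_j$, by the choice of $\beta$.
\item All of $I$ has rank $\top$. Probe $z_1$. If it has rank $\top$, probe $z_2$ and $z_3$. Either both have rank $\top$ and $P\ge3Z=T_\top$, or the lowest rank is at most $h$ and $P\ge Z>T_h$.
\item All of $I$ has rank $\top$, but the probe of $z_1$ gives a lower rank. Probe $a$, and let $j'\le h$ be the lowest rank so far. Since $I$ is independent, $e_{j'}$ has an endpoint $v\notin I$; probe it. The prices before this last probe sum to at least $k(\beta+\Delta)+A+j'$. If $v$ has rank at least $j'$, its price is at least $\beta+2j'+1$, so $P\ge T_{j'}$. If $v$ has rank $j<j'$, then $P\ge k(\beta+\Delta)+(A+j+1)+(\beta+2j)=T_j$. \qedhere
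\end{itemize}
\end{proof}

The \emph{top run} of a policy is the run on which every outcome has rank $\top$.

\begin{lem}\label{lem:no}
If a policy with budget $k+3$ has only good runs, then the first $k$ probes of its top run are $k$ vertices that form an independent set.
\end{lem}
\begin{proof}
On any run, the items other than $z_1,z_2,z_3$ have total price at most $A+h+(k+3)(\beta+\Delta)<Z$. Since the top run is good, it must probe all of $z_1,z_2,z_3$. So the first of these is preceded by $r\le k$ probes. For $j\le h$, let $\omega_j$ be the run that agrees with the top run on these $r$ probes and has rank $j$ at every later probe. Its lowest rank is $j$, and its probe number $r+1$ has price $0$.

Suppose that fewer than $k$ of the first $r$ probes are vertices, and consider $\omega_h$. If it does not probe $a$, then $P\le(k+2)(\beta+\Delta)<A<T_h$. If it does probe $a$, then it probes at most $k+1$ vertices, of which at most $k-1$ have rank $\top$. Since $\Delta>2(2h+1)$,
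\[
P\ \le\ A+h+(k+1)\beta+(k-1)\Delta+2(2h+1)\ <\ T_h .
\]
In both cases $\omega_h$ is bad, a contradiction. So $r=k$ and the first $k$ probes are vertices.

Now suppose that these vertices include both endpoints of some edge $e_j$, and consider $\omega_j$. At most two probes follow probe number $k+1$. Any vertex among them lies outside $e_j$ and has price $\beta+2j$, while $a$ has price $A+j\ge\beta+2j$. Hence $P\le k(\beta+\Delta)+(A+j)+(\beta+2j)=T_j-1$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By \eqref{eq:gap} and the two lemmas, $\OPT\le1$ if $G$ has an independent set of size $k$, and $\OPT\ge2^{n^d+1}$ otherwise. This proves the first statement. In the former case, a policy with ratio $2^{n^d}$ has no bad run. By Lemma~\ref{lem:no}, simulating its top run then produces an independent set of size $k$, which we can verify. This proves the second statement.
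\end{proof}

\appendix

\section{Bad Example for the Threshold Bound}\label{app:bad}

For nonnegative values, Proposition~\ref{prop:fixed} gives $\OPT\ge\int_0^R2^{-W(t)}\,dt$. We show that a constant factor in the budget is not enough to approach this lower bound.

Take $n\ge2$ items of unit cost and $B=1$. Let $\epsilon_j=n^{-2^j}$, $v_1=0$ and $v_{j+1}=1/\epsilon_j$ for $j\in[n]$, and let $R=m=v_{n+1}$. Item $j$ takes the value $R$ with probability $\epsilon_j$, and the value $v_j$ otherwise. For $t\in[v_j,v_{j+1})$ we have $2^{-W(t)}\le\epsilon_j$. So the lower bound is at most $n$.

Now consider a deterministic policy that makes at most $\log n$ probes. Its decision tree has at most $n$ leaves. For $a\in\{0,\dots,n\}$, let $\xi_a$ be the realization in which exactly the items $1,\dots,a$ have value $R$. Two of these realizations, say $\xi_a$ and $\xi_b$ with $a<b$, reach the same leaf. Item $a+1$ is then not probed on the way to this leaf, so the minimum there is at least $v_{a+2}=n^{2^{a+1}}$. Since $\sum_j\epsilon_j\le1/2$, the leaf has probability at least
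\[
\Pr[\xi_a]\ \ge\ \frac12\prod_{j\le a}\epsilon_j\ =\ \frac12\,n^{2-2^{a+1}}.
\]
Hence the expected minimum is at least $n^2/2$, which exceeds the lower bound by a factor of at least $n/2$. Finally, $\log n=\Theta(\log\log\log m)$.

\section{Fixed Threshold Problem}\label{app:fixed}

We prove Proposition~\ref{prop:fixed}. We may assume that $\pi$ is deterministic. Let $X_1',\dots,X_n'$ be independent, with $X_i'$ distributed as $X_i$ conditioned on $X_i>t$. Consider a leaf of $\pi$ whose probed set is $S$ and whose outcomes all exceed $t$. Its probability under $X$ is $2^{-w(S,t)}$ times its probability under $X'$, and $w(S,t)\le W(t)$. Under $X'$ these leaves have total probability $1$. Summing over them gives $\Pr[M_\pi>t]\ge2^{-W(t)}$. \qed

\end{document}
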